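\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\slz}{\mathrm{SL}(2,\mathbb{Z})}

\title{Modular Properties of Twisted Symplectic Fermion Generalised Gibbs Ensembles and Their Spectral Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Generalised Gibbs Ensembles (GGEs) of the symplectic fermion have a known exact $S$-transform in the untwisted and half-twisted sectors. That transform is not a GGE, so the formula cannot be iterated. We attach a partition function to each member of an $\slz$-invariant class of algebraic curves, of arbitrary genus, and prove that it is modular covariant with an explicit multiplier. The GGEs correspond to graphs of polynomials. This gives their exact transform under every element of the modular group, for all real twists, and for every finite set of chemical potentials at which the trace converges. When the highest charge has even spin, as for $W_0$, the known product formula diverges, and we prove that Abel summation gives the correct value. We deduce that the GGE characters of the singlet algebra, including the $W_3$ vacuum character, transform with the same integral kernels as the ordinary characters. The result also covers the GGEs of the massive free fermion.
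\end{abstract}

\section{Introduction}

A two-dimensional conformal field theory has infinitely many commuting local charges $\Q_k$. Giving each of them a chemical potential turns a character into a Generalised Gibbs Ensemble (GGE),
\begin{equation}
 \Tr\, \e\Big(\sum_k \alpha_k\Q_k\Big),\qquad \e(z):=e^{2\pi i z},
\end{equation}
in which $\alpha_1=\tau$ is the modular parameter. Characters carry an action of $\slz$, and one would like to know what remains of this action when the other $\alpha_k$ are switched on.

Order by order in the chemical potentials, much is known. The free fermion was treated by Dijkgraaf \cite{Dijkgraaf} and by Downing and Watts \cite{DW1}. A general asymptotic $S$-transform was proved by Ashok, Sengupta, Sudhakar and Watts \cite{ASSW}, and there are recent extensions to the higher charges \cite{Karimi} and to correlators \cite{Sengupta}.

Exact results are scarcer. Zagier \cite{Zagier} found a generalised eta transformation for products over perfect powers, and described these products near all roots of unity. Downing \cite{Downing} extended the $S$-transform to odd polynomials, proving a conjecture of \cite{DW1} on the free fermion. The work closest to ours is that of Karimi and Watts \cite{KW}, who included charges of even spin and so treated the symplectic fermion, of central charge $-2$. The formulae of \cite{Downing,KW} concern the single element $S$, with twists $\lambda,s\in\{0,\frac12\}$ around the two cycles. They express a GGE as a product over the roots of a polynomial, which is interpreted as a trace in the presence of a line defect \cite{DW2,KW}. This product is not a GGE, so the formulae do not define an action of the modular group. The generic twisted sectors and the $U(1)$-neutral sector are posed as open problems in \cite{KW}.

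In this paper we find a class of functions on which the whole group acts. We regard the GGE as a function of the curve $y=\sum_k\alpha_kx^k$, and extend it to a function $\Psi_{\lambda,s}(C)$ of a general ``admissible'' algebraic curve $C$. An element $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $\slz$ acts linearly on the curve and on the twists,
\begin{equation}\label{eq:action}
 (x',y')=(cy+dx,\;ay+bx),\qquad (\lambda',s')=(cs+d\lambda,\;as+b\lambda).
\end{equation}
Our main result is that
\begin{equation}\label{eq:intro}
 \e(\tfrac12\nu\lambda's')\,\Psi_{\lambda',s'}(\gamma C)=\rho(\gamma)^{\nu}\;\e(\tfrac12\nu\lambda s)\,\Psi_{\lambda,s}(C)
\end{equation}
for all $\gamma$ and all real $\lambda,s$. Here $\rho$ is the multiplier of $\eta^2$ and $\nu$ is a signed count of the real points of $C$. For a straight line this is the transformation law of $\vartheta_1/\eta$. For the graph of a polynomial, with $\gamma=S$ and $\lambda,s\in\{0,\frac12\}$, it is the formula of \cite{KW}, with one necessary amendment: if the polynomial has even degree, the product in that formula diverges and has to be Abel summed.

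The proofs in \cite{Downing,KW} use Poisson summation. Ours applies the residue theorem on the curve itself. It descends from Siegel's residue proof of the $S$-transform of $\eta$ \cite{Siegel} and Rademacher's extension of it to general $\gamma$ \cite{Rademacher}. For a line, our intermediate identity \eqref{eq:swap} is Iseki's formula \cite{Iseki}.

The plan of the paper is as follows.

Section \ref{sec:GGE} sets up the GGE with arbitrary twists. Section \ref{sec:curves} defines admissible curves and their partition functions, and identifies the GGEs among them. In Section \ref{sec:proof} we prove \eqref{eq:intro}.

Section \ref{sec:explicit} writes the result out for the GGE and compares it with \cite{KW}. Section \ref{sec:singlet} derives the exact transforms of the singlet characters, and Section \ref{sec:massive} treats the massive fermion. The classical formulae we quote are in Appendix \ref{app:mod}, and the convergence proofs are in Appendix \ref{app:reg}.

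\section{The Twisted Symplectic Fermion GGE}\label{sec:GGE}

The modes of the symplectic fermion \cite{Kausch} obey $\{\chi^+_m,\chi^-_n\}=m\,\delta_{m+n,0}$. In the Fock module $\mathbb L_\lambda$, $0<\lambda<1$, the modes of $\chi^\pm$ are labelled by $\Z\mp\lambda$. The commuting charges are
\begin{equation}
 \Q_k=\sum_{j\in\Z-\lambda}j^{k-1}:\!\chi^-_{-j}\chi^+_j\!:\;+\;\frac{B_{k+1}(1-\lambda)}{k+1},\qquad k\geq0,
\end{equation}
where $B_k$ is the Bernoulli polynomial. For $k\geq1$ these are the charges of \cite{KW}, with $\Q_1=L_0+\frac1{12}$ and $\Q_2=W_0$. We have added the $U(1)$ charge $\Q_0$. Exciting the mode with label $j$ changes $\Q_k$ by $\sgn(j)\,j^k$.

Collect the chemical potentials into a polynomial $P(t)=\sum_{k=0}^N\alpha_kt^k$. For any polynomial $f=\sum f_kt^k$ put $\CB_f(t)=\sum f_kB_{k+1}(t)/(k+1)$, so that $\CB_f(t+1)-\CB_f(t)=f(t)$. For real $s$, and with $f=P+s$, the GGE is
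\begin{equation}\label{eq:G}
\begin{split}
 G_{\lambda,s}(P)&=\Tr_{\mathbb L_\lambda}\Big[(-1)^F\,\e\Big(s\Q_0+\sum_k\alpha_k\Q_k\Big)\Big]\\
 &=\e\big(\CB_f(1-\lambda)\big)\prod_{n\geq1}\big(1-\e(f(n-\lambda))\big)\prod_{n\leq0}\big(1-\e(-f(n-\lambda))\big).
\end{split}
\end{equation}
The trace converges absolutely if and only if
\begin{equation}\label{eq:domain}
 \Im P(t),\ t\in\R,\ \text{ has odd degree and positive leading coefficient.}
\end{equation}
This is our only standing assumption on $P$.

The second line of \eqref{eq:G} defines a smooth function of $(\lambda,s)\in\R^2$, and we use it for all real $\lambda$. At $\lambda=0$ it contains one zero mode. If $\alpha_0=0$, it is related to the irreducible vacuum module $\mathbb L_0$, whose vacuum has $\Q_0=0$, by
\begin{equation}\label{eq:L0}
 G_{0,s}(P)=2i\sin(\pi s)\,\Tr_{\mathbb L_0}\Big[(-1)^F\,\e\Big(s\Q_0+\sum_k\alpha_k\Q_k\Big)\Big].
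\end{equation}

\section{Spectral Curves and Their Partition Functions}\label{sec:curves}

For $z\notin\R$ and $t\in\R$ we write
\begin{equation}
\begin{gathered}
 \sigma(z)=\sgn\Im z,\qquad L(z)=\log\big(1-\e(\sigma(z)z)\big),\\
 \beta(t)=t-\lfloor t\rfloor-\tfrac12,\qquad \bar B_2(t)=B_2(t-\lfloor t\rfloor),
\end{gathered}
\end{equation}
with the principal logarithm. The function $L$ is even, has period $1$, and satisfies
\begin{equation}\label{eq:L}
 L(t+i0)-L(t-i0)=2\pi i\,\beta(t)\quad(t\notin\Z),\qquad L'(z)=\pi\cot\pi z+i\pi\sigma(z).
\end{equation}

\subsection{Admissible Curves}

A \emph{curve} $C=(x,y)$ is a pair of meromorphic functions on a compact Riemann surface, not necessarily connected, with $x$ non-constant on each component. The poles of $x$ and $y$ are its \emph{ends}, and $\Sigma$ is the surface with the ends removed. We set
\begin{equation}
 \Gamma_x=\{\Im x=0\}\subset\Sigma,\qquad \Gamma_y=\{\Im y=0\}\subset\Sigma,
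\end{equation}
oriented by increasing $x$ and increasing $y$ respectively. The \emph{real points} of $C$ are the points of $\Gamma_x\cap\Gamma_y$.

We call $C$ \emph{convergent} if
\begin{enumerate}
 \item it has finitely many real points,
 \item $x$ has a pole at every end, and
 \item $|\Im y|\to\infty$ as $x\to\pm\infty$ along $\Gamma_x$.
\end{enumerate}
Let $\gamma C=(x',y')$ be given by \eqref{eq:action}. A curve is \emph{admissible} if it equals $\gamma C$ for some convergent $C$ and some $\gamma\in\slz$. This class is closed under $\slz$ and under real translations of $x$ and $y$.

By conditions 2 and 3, every non-zero real linear combination of $x$ and $y$ has a pole at every end. The same is then true on any admissible curve. So $\Gamma_x$ is a union of $\deg x$ \emph{bands}, each mapped bijectively to $\R$ by $x$. At a real branch point of $x$ we join the incoming and outgoing arcs in any way. Sums over points with $x\in\Z$ run over all bands, and so count multiplicities. Physically, $x$ is the momentum of a fermion, $\e(\pm y)$ is its Boltzmann weight, and the real points are the Fermi points.

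Let $(x_\ell,y_\ell)$ be the coordinates of the real points. The \emph{index} $\nu_\ell$ is the winding number of $\Im y+i\Im x$ on a small circle about the point, and $\nu=\sum_\ell\nu_\ell$. The indices are unchanged by real linear maps of $(x,y)$ with positive determinant, since these form a connected group. On the small circle, $\Im x$ increases through zero at outgoing arcs of $\Gamma_x$ and decreases through zero at incoming ones. Counting crossings of the real axis therefore gives
\begin{equation}\label{eq:jump}
 2\nu_\ell=\text{total jump of $\sigma(y)$ along the bands through the real point }\ell .
\end{equation}
At a real point we define $\sigma(y)$, on each band, as its limit from the left.

\subsection{The Partition Function}

Let $w$ be a real function with $w(0)=1$ which, on each closed half-line, is smooth and rapidly decreasing together with its derivatives. The choice $w(t)=e^{-|t|}$ gives Abel summation. For an admissible curve define
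\begin{equation}\label{eq:E}
\begin{split}
 m_\lambda&=\sum_\ell\nu_\ell\lfloor x_\ell+\lambda\rfloor,\\
 E_\lambda&=\frac12\sum_\ell\nu_\ell x_\ell y_\ell+\frac12\lim_{\eps\to0^+}\Big(\int_{\Gamma_x}dx-\sum_{x\in\Z-\lambda}\Big)\,w(\eps x)\,\sigma(y)\,y .
\end{split}
\end{equation}
The limit is the usual Casimir energy, a sum of zero-point energies with the bulk term removed. The \emph{partition function} of $C$ is
\begin{equation}\label{eq:Psi}
 \Psi_{\lambda,s}(C)=(-1)^{m_\lambda}\,\e\Big(E_\lambda+s\big(m_\lambda+\tfrac\nu2-\nu\lambda\big)\Big)\lim_{\eps\to0^+}\prod_{x\in\Z-\lambda}\Big(1-\e\big(\sigma(y)(y+s)\big)\Big)^{w(\eps x)},
\end{equation}
with principal powers.

Along an unbounded arc of $\Gamma_x$, the function $y$ is a convergent Puiseux series in $1/|x|$. On a convergent curve $|\Im y|$ thus grows like a positive power of $|x|$, and the product converges absolutely with $w=1$. For other admissible curves the existence of the limit is part of what we shall prove.

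\subsection{The GGE as a Curve}

Let $C_P$ be the curve $(x,y)=(t,P(t))$. By \eqref{eq:domain} it is convergent with $\nu=1$. Its real points are the real zeros $t_\ell$ of $\Im P$, and on the real axis $\sigma(y)=\sum_\ell\nu_\ell\sgn(t-t_\ell)$, where $\sgn0=-1$.

Let $j_\ell=\lfloor t_\ell+\lambda\rfloor+1-\lambda$ be the first element of $\Z-\lambda$ above $t_\ell$. The Euler--Maclaurin formula on the two half-lines meeting at $j_\ell$ gives
\begin{equation}
 \frac12\lim_{\eps\to0^+}\Big(\int_\R dt-\sum_{t\in\Z-\lambda}\Big)w(\eps t)\sgn(t-t_\ell)P(t)=\CB_P(j_\ell)-\int_0^{t_\ell}P(t)\,dt.
\end{equation}
With $f=P+s$, the prefactor in \eqref{eq:Psi} is therefore $(-1)^{m_\lambda}\e\big(\sum_\ell\nu_\ell\CB_f(j_\ell)-A\big)$, where
\begin{equation}\label{eq:A}
 A=\sum_\ell\nu_\ell\Big(\int_0^{t_\ell}P(t)\,dt-\frac12t_\ell P(t_\ell)\Big).
\end{equation}
The products in \eqref{eq:Psi} and \eqref{eq:G} differ in finitely many factors. For $\sigma=\pm1$ we have $1-\e(\sigma f)=(1-\e(f))(-\e(f))^{(\sigma-1)/2}$. The ratio of the two products then telescopes to
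\begin{equation}
 (-1)^{m_\lambda}\,\e\Big(\CB_f(1-\lambda)-\sum_\ell\nu_\ell\CB_f(j_\ell)\Big),
\end{equation}
and we conclude that, for all real $\lambda$ and $s$,
\begin{equation}\label{eq:GPsi}
 G_{\lambda,s}(P)=\e(A)\,\Psi_{\lambda,s}(C_P).
\end{equation}
The constant $A$ vanishes if $\Im P$ changes sign only at $t=0$.

We shall need the case of the line of slope $\tau$, $\Im\tau>0$, through a real point $(x_0,y_0)$. Here $P=\tau t+z$ with $z=y_0-\tau x_0$, and $A=\frac12x_0z$. By \eqref{eq:GPsi} and \eqref{eq:triple},
\begin{equation}\label{eq:line}
 \Psi_{0,0}(\text{line})=i\,\e(-\tfrac12x_0z)\,\frac{\vartheta_1(z|\tau)}{\eta(\tau)}.
\end{equation}
With $J=c\tau+d$, the image of the line under $\gamma$ has slope $\gamma\tau$, $z'=z/J$ and $x_0'=Jx_0+cz$. The classical law \eqref{eq:theta} then says that
\begin{equation}\label{eq:linelaw}
 \Psi_{0,0}(\gamma\cdot\text{line})=\rho(\gamma)\,\Psi_{0,0}(\text{line}).
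\end{equation}

\section{Exact Transformation of the Partition Function}\label{sec:proof}

The result of this section is \eqref{eq:main}. We show that a modular transformation changes the partition function by one factor for each real point, and that this factor does not depend on the rest of the curve. It can then be read off from \eqref{eq:linelaw}.

Unless a weight is displayed, sums and integrals along $\Gamma_x$ carry the weight $w(\eps x)$, those along $\Gamma_y$ carry $w(\eps y)$, and $\eps\to0^+$ is understood. Appendix \ref{app:reg} proves that the limits used below exist and do not depend on the weight, and that terms with a derivative on the weight tend to zero.

We use two tools. The first is summation by parts. Let $g$ be piecewise smooth and left-continuous on the bands, with total jump $[g]_\ell$ at the real point $\ell$ and no other jumps, and let $g$ and $dg/dx$ decrease rapidly. Integrating $d(\beta(x)g)$ along $\Gamma_x$ gives
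\begin{equation}\label{eq:EM}
 \sum_{x\in\Z}g-\int_{\Gamma_x}g\,dx=\int_{\Gamma_x}\beta(x)\,dg+\sum_\ell\beta(x_\ell)\,[g]_\ell ,
\end{equation}
where $dg$ excludes the jumps.

The second is the residue theorem for a one-form $\omega$ that is holomorphic off $\Gamma_x\cup\Gamma_y$. Cut a compact region $D\subset\Sigma$ along these arcs, remove small discs about the singular points, and apply Cauchy's theorem to each piece. Logarithmic singularities contribute nothing as the discs shrink, so
\begin{equation}\label{eq:res}
 2\pi i\sum_D\operatorname{Res}\omega=\int_{\Gamma_x\cap D}\Delta\omega+\int_{\Gamma_y\cap D}\Delta\omega+\int_{\partial D}\omega ,
\end{equation}
where $\Delta\omega$ is the value on the left minus the value on the right. When using \eqref{eq:res} we take $w(z)=\int\hat w(k)e^{ikz}dk$, with $\hat w$ real, even, smooth and supported in $[-1,1]$. Then $w$ is entire, and for all $k$ and $M$
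\begin{equation}\label{eq:PW}
 |w^{(k)}(z)|\leq C_{k,M}\,(1+|z|)^{-M}e^{|\Im z|}.
\end{equation}

\subsection*{$\bullet$\quad Removing the twists}

Put $Z(C)=\Psi_{0,0}(C)$ and $C^{\lambda,s}=(x+\lambda,y+s)$. Apply \eqref{eq:EM} on $C^{\lambda,s}$ with $g=w\,\sigma(y)$. By \eqref{eq:jump},
\begin{equation}
 \frac12\Big(\int_{\Gamma_x}dx-\sum_{x\in\Z-\lambda}\Big)\sigma(y)=-\sum_\ell\nu_\ell\,\beta(x_\ell+\lambda).
\end{equation}
Substituting in \eqref{eq:E} and \eqref{eq:Psi} gives
\begin{equation}\label{eq:twist}
 Z(C^{\lambda,s})=\e\Big(\frac12\nu\lambda s+\frac12\sum_\ell\nu_\ell(\lambda y_\ell-sx_\ell)\Big)\Psi_{\lambda,s}(C).
\end{equation}
The combination $\lambda y-sx$ is invariant under \eqref{eq:action}, and $\gamma(C^{\lambda,s})=(\gamma C)^{\lambda',s'}$. So it is enough to prove
\begin{equation}\label{eq:goal}
 Z(\gamma C)=\rho(\gamma)^\nu Z(C).
\end{equation}
As $\rho$ is a character, it is also enough to prove this for convergent $C$.

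\subsection*{$\bullet$\quad The ground state energy}

For any admissible curve define
\begin{equation}
 V(x,y)=-\frac12\int_{\Gamma_x}\beta(x)\,\sigma(y)\,dy .
\end{equation}
Taking $g=w\,\sigma(y)y$ in \eqref{eq:EM} gives $E_0=V+\sum_\ell\nu_\ell\,y_\ell\big(\frac12x_\ell-\beta(x_\ell)\big)$. Hence
\begin{equation}\label{eq:ZV}
\begin{gathered}
 Z(C)=\e\big(V(x,y)\big)\prod_\ell u(x_\ell,y_\ell)^{\nu_\ell}\prod_{x\in\Z}\big(1-\e(\sigma(y)y)\big),\\
 u(x,y):=\e\Big(\tfrac12\lfloor x\rfloor+y\big(\tfrac12x-\beta(x)\big)\Big).
\end{gathered}
\end{equation}
Since $\bar B_2'=2\beta$, an integration by parts also gives
\begin{equation}\label{eq:B2}
 -\frac12\int_{\Gamma_x}\beta(x)\,\sigma(y)\,dx=\frac12\sum_\ell\nu_\ell\,\bar B_2(x_\ell).
\end{equation}

Now apply \eqref{eq:res} to $\omega=w(\eps x)\,\sigma(y)L(x)\,dy$ on $D=\{|x|\leq R\}$, with $R\in\Z+\frac12$ and $\eps\leq1$. There are no poles. On $\partial D$ we have $L(x)=O(e^{-2\pi|\Im x|})$, and $dy/dx$ is bounded by a power of $R$. By \eqref{eq:PW} the boundary term vanishes as $R\to\infty$. The jump of $\omega$ is $2\pi i\,w\,\beta(x)\sigma(y)\,dy$ across $\Gamma_x$, and $2wL(x)\,dy$ across $\Gamma_y$. Letting $\eps\to0$, we find
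\begin{equation}\label{eq:AP}
 2\pi i\,V(x,y)=\int_{\Gamma_y}L(x)\,dy .
\end{equation}
Here part (b) of Appendix \ref{app:reg} lets us replace $w(\eps x)$ by $w(\eps y)$ on the right. The same argument gives \eqref{eq:AP} with $x$ and $y$ exchanged.

\subsection*{$\bullet$\quad Exchanging $x$ and $y$}

Let $C$ be convergent, and suppose that no $x_\ell$ or $y_\ell$ is an integer. Apply \eqref{eq:res} to
\begin{equation}
 \omega=w(\eps y)\,L(x)\,dL(y)=w(\eps y)\,L(x)\big(\pi\cot\pi y+i\pi\sigma(y)\big)\,dy
\end{equation}
on $D=\{|y|\leq R\}$, with $R\in\Z+\frac12$.

On $\partial D$ we have $L'(y)=O(e^{-2\pi|\Im y|})$, so $w(\eps y)L'(y)$ decreases faster than any power of $R$. For $|x|\geq1$ we also have $|L(x)|\leq \mathrm{const}-\log|\sin\arg x|$. Near each end $d\log x/d\log y$ tends to a positive constant, so on $\partial D$ the ratio $d\arg x/d\arg y$ is bounded above and below by positive constants. It follows that $\int_{\partial D}|L(x)||dy|=O(R)$, and the boundary term again vanishes.

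The poles of $\omega$ lie at $y\in\Z$, away from $\Gamma_x$. Using \eqref{eq:L} for the jumps, we obtain
\begin{equation}\label{eq:R}
 \sum_{y\in\Z}w(\eps y)L(x)-\int_{\Gamma_y}w(\eps y)L(x)\,dy=\int_{\Gamma_x}w(\eps y)\,\beta(x)\,dL(y).
\end{equation}
Along $\Gamma_x$, $|\Im y|$ grows like a power of $|x|$. By dominated convergence the right hand side tends to $\int_{\Gamma_x}\beta(x)\,dL(y)$. We evaluate this by \eqref{eq:EM} with $g=L(y)$, whose jumps are $[g]_\ell=2\pi i\,\nu_\ell\beta(y_\ell)$:
\begin{equation}
 \sum_{y\in\Z}L(x)-\int_{\Gamma_y}L(x)\,dy=\sum_{x\in\Z}L(y)-\int_{\Gamma_x}L(y)\,dx-2\pi i\sum_\ell\nu_\ell\,\beta(x_\ell)\beta(y_\ell).
\end{equation}
By \eqref{eq:AP}, each integral is the ground state energy belonging to the sum on the other side. In terms of
\begin{equation}
 F(x,y)=V(x,y)+\frac1{2\pi i}\sum_{x\in\Z}L(y),
\end{equation}
the identity reads
\begin{equation}\label{eq:swap}
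 F(y,x)=F(x,y)-\sum_\ell\nu_\ell\,\beta(x_\ell)\beta(y_\ell).
\end{equation}

\subsection*{$\bullet$\quad A general element of $\slz$}

The curve $SC$ need not be convergent, so we treat each $\gamma$ directly. Let $C$ be convergent, let $\gamma C=(x',y')$, and suppose that no $x_\ell$ or $x'_\ell$ is an integer.

From the definitions and \eqref{eq:B2},
\begin{equation}\label{eq:T}
 F(-x,-y)=F(x,y),\qquad F(x,y+bx)=F(x,y)+\frac b2\sum_\ell\nu_\ell\bar B_2(x_\ell).
\end{equation}
This covers $c=0$, and reduces $c<0$ to $c>0$. For $c>0$ consider the curves
\begin{equation}
 (X_r,Y_r)=\Big(\frac{x-r}{c},\ \frac{x'-dr}{c}\Big),\qquad r=0,\dots,c-1 .
\end{equation}
They are convergent, have the same indices as $C$, and satisfy the hypothesis of \eqref{eq:swap}. From $ad-bc=1$ we get
\begin{equation}
 y=Y_r-d\,X_r,\qquad y'=aY_r-X_r+br .
\end{equation}
Both $r$ and $dr$ run over all residues modulo $c$, and $L$ is even and periodic. Therefore, term by term,
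\begin{equation}\label{eq:regroup}
 \sum_r\sum_{X_r\in\Z}L(Y_r)=\sum_{x\in\Z}L(y),\qquad \sum_r\sum_{Y_r\in\Z}L(X_r)=\sum_{x'\in\Z}L(y').
\end{equation}

For the ground state energies we use $\sum_r\beta((t-r)/c)=\beta(t)$. On $\Gamma_x$ we have $\sigma(Y_r)=\sigma(y)$, and $Y_r=y+\frac dcx+\text{const}$. On $\Gamma_{x'}$ we have $\sigma(X_r)=-\sigma(y')$, and $X_r=\frac acx'-y'+\text{const}$. With \eqref{eq:B2}, this gives
\begin{align}
 \sum_rV(X_r,Y_r)&=V(x,y)+\frac d{2c}\sum_\ell\nu_\ell\bar B_2(x_\ell),\\
 \sum_rV(Y_r,X_r)&=V(x',y')-\frac a{2c}\sum_\ell\nu_\ell\bar B_2(x'_\ell).\label{eq:Vdual}
\end{align}
Summing \eqref{eq:swap} over $r$, we arrive at
\begin{equation}\label{eq:Fgamma}
 F(x',y')=F(x,y)+\sum_\ell\nu_\ell\left[\frac{a\bar B_2(x'_\ell)+d\bar B_2(x_\ell)}{2c}-\sum_r\beta\Big(\frac{x_\ell-r}c\Big)\beta\Big(\frac{x'_\ell-dr}c\Big)\right].
\end{equation}

\subsection*{Piecing together}

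By \eqref{eq:ZV}, \eqref{eq:T} and \eqref{eq:Fgamma}, there is a function $R_\gamma$, independent of the curve, such that
\begin{equation}
 Z(\gamma C)=Z(C)\prod_\ell R_\gamma(x_\ell,y_\ell)^{\nu_\ell}
\end{equation}
whenever $C$ is convergent and no $x_\ell$ or $x'_\ell$ is an integer. Apply this to a line of slope $\tau$ through $(x_\ell,y_\ell)$. The line has a single real point, of index $1$, and $Z\neq0$ by \eqref{eq:line}. Then \eqref{eq:linelaw} gives $R_\gamma(x_\ell,y_\ell)=\rho(\gamma)$, which proves \eqref{eq:goal} for these curves.

To remove the restriction on the real points, we show that $Z(\gamma C^{\lambda,s})$ exists for all $(\lambda,s)$ and is continuous. The regrouping \eqref{eq:regroup} holds for all terms with $|x'|$ large, with no restriction. By Appendix \ref{app:reg}, parts (a) and (c), the tails of the Casimir energy and of the product therefore converge, independently of $w$, to continuous functions of $(\lambda,s)$. In the coordinates $(x',y')$ of $\gamma C^{\lambda,s}$, each of the finitely many remaining points with $x'\in\Z$ contributes
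\begin{equation}
 \e(-\tfrac12\sigma y')\big(1-\e(\sigma y')\big)=-2i\sigma\sin\pi y',\qquad\sigma=\sigma(y').
\end{equation}
Only the sign $\sigma$ can jump. When $x'_\ell$ passes through an integer, the number of signs that flip is congruent to $\nu_\ell$ modulo $2$, by \eqref{eq:jump}. The factor $(-1)^{m_0}$ in \eqref{eq:Psi} cancels this change. At the crossing itself, the left limit for $\sigma$ matches the floor in $m_0$. This proves continuity. The restriction holds for a dense set of $(\lambda,s)$, so \eqref{eq:goal} holds for every convergent curve.

We have proved the following. \emph{For every admissible curve $C$, the limits in \eqref{eq:E} and \eqref{eq:Psi} exist and are independent of $w$, and $\Psi_{\lambda,s}(C)$ is continuous in $(\lambda,s)\in\R^2$. For every $\gamma\in\slz$, acting as in \eqref{eq:action},}
\begin{equation}\label{eq:main}
 \boxed{\;\e(\tfrac12\nu\lambda's')\,\Psi_{\lambda',s'}(\gamma C)=\rho(\gamma)^{\nu}\;\e(\tfrac12\nu\lambda s)\,\Psi_{\lambda,s}(C).\;}
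\end{equation}

\section{Exact Transformation of the Twisted GGE}\label{sec:explicit}

We now write out \eqref{eq:main} for the GGE, with $c>0$. Apply \eqref{eq:ZV} to $\gamma C_P^{\lambda,s}$. At a point with $x'=n\in\Z$ we have $y'=(an-t-\lambda)/c$. The ground state energy follows from \eqref{eq:Vdual} and \eqref{eq:AP}, neither of which needs a restriction on the real points, together with $\sum_rL(Y_r)=L(x')$. Using \eqref{eq:GPsi} and \eqref{eq:twist}, we find for all real $\lambda,s$ and all $P$ obeying \eqref{eq:domain},
\begin{equation}\label{eq:GGElaw}
\boxed{\begin{aligned}
 G_{\lambda,s}(P)={}&\frac{\Phi}{\rho(\gamma)}\,\exp\Big\{\frac1c\int_\R L\big(cP(t)+d\,t+\lambda'\big)\,\mathrm dt\Big\}\\
 &\times\lim_{\eps\to0^+}\prod_{n\in\Z}\ \prod_{t:\;cP(t)+d\,t+\lambda'=n}\Big(1-\e\Big(\sigma(t)\,\frac{t+\lambda-an}{c}\Big)\Big)^{w(\eps n)}.
\end{aligned}}
\end{equation}
Roots are counted with multiplicity. A real root is given the sign $\sigma(t)$ that it acquires when $n$ is lowered slightly. If $(\xi_\ell,\zeta_\ell)$ is the image of $(t_\ell+\lambda,P(t_\ell)+s)$ under \eqref{eq:action}, the elementary prefactor is
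\begin{equation}
 \Phi=\e\big(A-\tfrac12\lambda s\big)\prod_\ell\Big[u(\xi_\ell,\zeta_\ell)\,\e\Big(\frac{st_\ell-\lambda P(t_\ell)}2+\frac a{2c}\bar B_2(\xi_\ell)\Big)\Big]^{\nu_\ell}.
\end{equation}
The formula holds as written when $\Im P$ has several real zeros, a region which \cite{Downing,KW} reach by analytic continuation.

\subsection{Check in the Untwisted and Half-Twisted Sectors}

Suppose that $\alpha_0=0$, that $\Im\alpha_1>0$, and that $t=0$ is the only real zero of $\Im P$. For $\gamma=S$ and $0\leq s<1$ we have $\Phi=\e(-\lambda/2)$, and so
\begin{equation}\label{eq:S}
 G_{\lambda,s}(P)=i\,\e(-\tfrac12\lambda)\exp\Big\{\int_\R L(P(t)+s)\,dt\Big\}\lim_{\eps\to0^+}\prod_{n\in\Z}\ \prod_{P(t)+s=n}\Big(1-\e\big(\sigma(t)(t+\lambda)\big)\Big)^{w(\eps n)}.
\end{equation}
The roots in the upper half plane, and the negatives of those in the lower half plane, are the two families $\omega^\pm$ of \cite{KW}. Let us compute the constant that multiplies the exponential and the product over non-real roots.

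For $\lambda=s=\frac12$ it is $1$. For $s=0$ the real root $t=0$ makes it $2\sin\pi\lambda$. For the trace over $\mathbb L_0$ it is $1/(2\sin\pi s)$, by \eqref{eq:L0}. As $s\to0^+$ in this last case, the root $t\approx-s/\alpha_1$ contributes a factor asymptotic to $2\pi is/\alpha_1$, leaving $i/\alpha_1$. With $\alpha_1=\tau$ we recover the four constants $1$, $2$, $\frac12$ and $i/\tau$ of \cite{KW}.

\subsection{The Charge $W_0$}

If the leading coefficient of $P$ is not real, all the roots in \eqref{eq:GGElaw} have $|\Im t|$ growing like $|n|^{1/N}$. The product then converges absolutely and $w$ can be dropped.

If $N$ is even, \eqref{eq:domain} forces $\alpha_N$ to be real. As $n/\alpha_N\to+\infty$, two of the roots in \eqref{eq:S} are
\begin{equation}
 t=\pm(n/\alpha_N)^{1/N}-\frac{\alpha_{N-1}}{N\alpha_N}+o(1).
\end{equation}
They go to infinity with bounded imaginary part. Their factors do not tend to $1$, so the exponential suppression invoked in \cite{KW} fails and the unweighted product diverges.

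For $W_0$ we have $P=\tau t+\alpha t^2$ with $\alpha$ real and non-zero. The two factors with the same $n$ multiply to
\begin{equation}
 1-2K\cos\big(2\pi\sqrt{n/\alpha}\big)+K^2+o(1),\qquad |K|=e^{-\pi\Im\tau/|\alpha|},
\end{equation}
with $K$ independent of $n$. This has no limit as $n/\alpha\to+\infty$, while the factors with $n/\alpha\to-\infty$ tend to $1$. So grouping the factors by $|n|$ does not restore convergence. Since $K$ is smaller than every power of $\alpha$, perturbative checks cannot detect the problem. Equation \eqref{eq:S} shows that the Abel summed product exists and gives the GGE exactly.

\section{The Singlet Characters}\label{sec:singlet}

The singlet algebra, which is the simple $W_3$ algebra at central charge $-2$, is the $U(1)$-neutral part of $\mathbb L_0$ \cite{Kausch,CR}. Its typical modules are the eigenspaces $\mathcal F_p\subset\mathbb L_\lambda$ with $\Q_0=p\in\Z+\frac12-\lambda$. Its atypical modules are the eigenspaces $\mathcal M_r\subset\mathbb L_0$ with $\Q_0=r\in\Z$. The ordinary characters of these modules transform by integral kernels \cite{CR,CM}; see also \cite{MZ} for the neutral sector. We show that the kernels are unchanged at finite chemical potentials.

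For an admissible curve with $\nu=1$, \eqref{eq:Psi} gives $\Psi_{\lambda+1,s}=-\Psi_{\lambda,s}$ and $\Psi_{\lambda,s+1}=\e(\frac12-\lambda)\Psi_{\lambda,s}$. So $\Psi_{\lambda,s}(C)$ has the Fourier series
\begin{equation}\label{eq:chi}
 \sum_{k\in\Z}(-1)^k\,\e(sp)\,\ch_p(C)\Big|_{p=k+\frac12-\lambda},\qquad \ch_p(C):=\int_0^1\e(-sp)\,\Psi_{\frac12-p,s}(C)\,ds .
\end{equation}
When the product in \eqref{eq:Psi} converges absolutely, $\ch_p(C)$ is the trace over states of charge $p$ in a fermionic Fock space. This space has one mode, of charge $\sigma(y)$, for each point with $x\in\Z-\lambda$. Otherwise $\ch_p(C)$ is defined by the integral. For the GGE, \eqref{eq:GPsi} gives
\begin{equation}
 \Tr_{\mathcal F_p}\e\Big(\sum_k\alpha_k\Q_k\Big)=\e(A)\ch_p(C_P).
\end{equation}
Since $G_{\lambda,s}(P)$ is smooth in $(\lambda,s)$, $\ch_p(C_P)$ is a Schwartz function of $p\in\R$.

\subsection{Typical Modules}

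For a Schwartz function $f$, and for $c>0$, define
\begin{align}
 (\mathcal Zf)(\lambda,s)&=\e(\tfrac12\lambda s)\sum_{k\in\Z}(-1)^k\,\e(sp)f(p)\Big|_{p=k+\frac12-\lambda},\\
 (U_\gamma f)(p')&=\frac1{\kappa(\gamma)\sqrt c}\int_\R\e\Big(\frac{ap'^2-2pp'+d\,p^2}{2c}\Big)f(p)\,\mathrm dp ,
\end{align}
where $\kappa$ is the multiplier of $\eta$ in \eqref{eq:eta}. These are the Zak transform and the metaplectic operator \cite{Folland}. They satisfy a classical intertwining relation,
\begin{equation}\label{eq:Zak}
 (\mathcal ZU_\gamma f)(\lambda',s')=\rho(\gamma)\,(\mathcal Zf)(\lambda,s).
\end{equation}
To verify it in our conventions, take $f_{\tau,z}(p)=\e(\frac12\tau p^2+zp)/\eta(\tau)$ and put $J=c\tau+d$, $\zeta=s+z-\tau\lambda$. Completing the square gives
\begin{equation}
 \mathcal Zf_{\tau,z}=i\,\e\big(-\tfrac12\lambda(\zeta+z)\big)\frac{\vartheta_1(\zeta|\tau)}{\eta(\tau)},\qquad U_\gamma f_{\tau,z}=\e\Big(-\frac{cz^2}{2J}\Big)f_{\gamma\tau,z/J}.
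\end{equation}
The transformed value of $\zeta$ is $\zeta/J$, and $\lambda'=J\lambda+c(\zeta-z)$. So \eqref{eq:Zak} for $f_{\tau,z}$ follows from \eqref{eq:theta}. These functions span a dense subspace of Schwartz space, on which both sides of \eqref{eq:Zak} are continuous. This proves \eqref{eq:Zak}.

Now take $f(p)=\ch_p(C_P)$, so that $\mathcal Zf=\e(\frac12\lambda s)\Psi_{\lambda,s}(C_P)$. By \eqref{eq:Zak} and \eqref{eq:main},
\begin{equation}
 (\mathcal ZU_\gamma f)(\lambda',s')=\e(\tfrac12\lambda's')\,\Psi_{\lambda',s'}(\gamma C_P).
\end{equation}
Comparing Fourier coefficients in $s'$ gives $\ch_{p'}(\gamma C_P)=(U_\gamma f)(p')$. In particular this is a Schwartz function, and we may invert $U_\gamma$:
\begin{equation}\label{eq:typical}
 \boxed{\;\Tr_{\mathcal F_p}\e\Big(\sum_k\alpha_k\Q_k\Big)=\frac{\e(A)\,\kappa(\gamma)}{\sqrt c}\int_\R\e\Big(-\frac{ap'^2-2pp'+d\,p^2}{2c}\Big)\ch_{p'}(\gamma C_P)\,\mathrm dp' .\;}
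\end{equation}
The right hand side equals $\e(A)\ch_p(C_P)$ for every real $p$, including $p\in\Z+\frac12$. For $\gamma=S$ the kernel is $\e(pp')$.

\subsection{Atypical Modules}

Let $\alpha_0=0$ and write $M_r=\Tr_{\mathcal M_r}\e(\sum_k\alpha_k\Q_k)$. Comparing \eqref{eq:L0} with \eqref{eq:chi} gives $M_r+M_{r+1}=\e(A)\ch_{r+1/2}(C_P)$. The trace over $\mathbb L_0$ converges absolutely, so $M_r\to0$ as $r\to\pm\infty$. Hence, for either sign,
\begin{equation}
 M_r=\e(A)\sum_{k\geq0}(-1)^k\ch_{r\pm(k+1/2)}(C_P).
\end{equation}
Insert \eqref{eq:typical} with $\gamma=S$. As tempered distributions,
\begin{equation}
 \sum_{k\geq0}(-1)^k\e\big(\pm(k+\tfrac12)p'\big)=\frac1{2\cos\pi(p'\pm i0)} .
\end{equation}
Averaging over the two signs gives a principal value,
\begin{equation}
 \boxed{\;\Tr_{\mathcal M_r}\e\Big(\sum_k\alpha_k\Q_k\Big)=\e(A)\;\mathrm{P.V.}\!\int_\R\frac{\e(rp')}{2\cos\pi p'}\,\ch_{p'}(SC_P)\,dp' .\;}
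\end{equation}
The case $r=0$ is the exact $S$-transform of the GGE on the $W_3$ vacuum module.

\section{The Massive Fermion}\label{sec:massive}

A complex fermion of mass $\mu>0$, with finitely many of its local charges inserted, has the spectral curve
\begin{equation}
 x=\frac\mu2\Big(z-\frac1z\Big),\qquad y=\sum_{|k|\leq N}\alpha_kz^k,\qquad z\in\mathbb C^\times .
\end{equation}
The two bands $z=\pm e^\theta$ carry the particles and antiparticles of rapidity $\theta$. The curve is convergent whenever $\Im\alpha_k\neq0$ for at least one positive and one negative $k$, and then \eqref{eq:main} applies. If $\Im y$ has the sign of $z$ for all real $z\neq0$, there are no real points. In that case \eqref{eq:Psi} is the GGE trace with its Casimir factor, and it is exactly invariant:
\begin{equation}\label{eq:massive}
 \Psi_{\lambda',s'}(\gamma C)=\Psi_{\lambda,s}(C).
\end{equation}

The ordinary Gibbs ensemble has $y=\frac\mu2(\tau z-\bar\tau/z)$. After a rotation of $z$, the curve $\gamma C$ has the same form with parameters $\gamma\tau$ and $\mu|c\tau+d|$. This recovers the known modular invariance of the massive partition function \cite{SI,BBG}. Thermal expectation values of the higher currents were studied by Downing, Murthy and Watts \cite{DMW}. Equation \eqref{eq:massive} gives the transformation at finite chemical potentials.

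\section{Outlook}

The transforms of the symplectic fermion GGEs belong to a single family of functions, labelled by curves, on which $\slz$ acts by a linear change of coordinates. The higher chemical potentials change the curve, but they change neither the multiplier in \eqref{eq:main} nor the singlet kernels.

Our proof relies on the product form of the trace, so it does not extend to interacting models such as Lee--Yang. It also leaves open the Hilbert space meaning of the transformed $W_0$ ensemble. There, infinitely many modes have Boltzmann weights bounded away from zero, and we have defined the trace over them only by smooth summation. Finally, the proof uses algebraicity only to control the ends of the curve, so it may extend to some ensembles with infinitely many charges.

\appendix

\section{Modular Forms}\label{app:mod}

We quote the following classical facts \cite{RadBook}. Let $q=\e(\tau)$, $\eta(\tau)=q^{1/24}\prod_{n\geq1}(1-q^n)$ and
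\begin{equation}
 \vartheta_1(z|\tau)=-i\sum_{k\in\Z}(-1)^k\,\e\big((k+\tfrac12)z+\tfrac12(k+\tfrac12)^2\tau\big).
\end{equation}
The triple product identity is
\begin{equation}\label{eq:triple}
 \frac{\vartheta_1(z|\tau)}{\eta(\tau)}=2q^{1/12}\sin(\pi z)\prod_{n\geq1}\big(1-q^n\e(z)\big)\big(1-q^n\e(-z)\big).
\end{equation}
With $J=c\tau+d$, the multipliers are defined by
\begin{equation}\label{eq:eta}
 \eta(\gamma\tau)^2=\rho(\gamma)\,J\,\eta(\tau)^2,\qquad \eta(\gamma\tau)=\kappa(\gamma)\,(-iJ)^{1/2}\,\eta(\tau)\quad(c>0).
\end{equation}
Both are roots of unity, and $\rho$ is a character of $\slz$. For $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ we have $\rho(T)=\e(\frac1{12})$, $\rho(S)=-i$ and $\kappa(S)=1$. For all $\gamma$,
\begin{equation}\label{eq:theta}
 \frac{\vartheta_1(z/J\,|\,\gamma\tau)}{\eta(\gamma\tau)}=\rho(\gamma)\,\e\Big(\frac{cz^2}{2J}\Big)\frac{\vartheta_1(z|\tau)}{\eta(\tau)}.
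\end{equation}

\section{Properties of the Regularised Sums}\label{app:reg}

On compact sets the weights tend to $1$. So we need only consider the unbounded arcs of $\Gamma_x$ and $\Gamma_y$, beyond all real points and branch points.

Let $\Gamma$ be a smooth arc running to infinity in the region $|z|\geq1$, whose part in $|z|\leq R$ has length $O(R)$. Derivatives and primitives are taken with respect to $z$ along $\Gamma$. We call a family of smooth functions $W_\eps$, $0<\eps\leq1$, a \emph{cutoff} if
\begin{itemize}
 \item $W_\eps\to1$ locally uniformly, with all derivatives;
 \item $|W^{(k)}_\eps|\leq C_k|z|^{-k}e^{|\Im z|}$, uniformly in $\eps$;
 \item for fixed $\eps$, each $e^{-|\Im z|}W_\eps^{(k)}$ decreases faster than any power of $|z|$.
\end{itemize}
Suppose that $h$ has successive primitives $h_1,h_2,\dots$, each $O(e^{-2\pi|\Im z|})$. Suppose also that $f^{(k)}=O(|z|^{M-k\delta})$ for all $k\geq0$, with $M$ and $0<\delta\leq1$ fixed. Integrating by parts $k$ times from the initial point $z_0$,
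\begin{equation}\label{eq:parts}
 \int_\Gamma W_\eps fh\,dz=\sum_{j=1}^k(-1)^j\big[(W_\eps f)^{(j-1)}h_j\big](z_0)+(-1)^k\int_\Gamma(W_\eps f)^{(k)}h_k\,dz .
\end{equation}
The last integrand is $O(|z|^{M-k\delta})$, uniformly in $\eps$. Choose $k\delta>M+1$. By dominated convergence the limit $\eps\to0$ exists, and is found by setting $W_\eps=1$ on the right. It is therefore independent of the cutoff. The same argument shows that $\int_\Gamma W_\eps'fh\,dz\to0$. If $z_0$, the $f^{(j)}$ and the $h_j$ depend continuously on parameters, with locally uniform bounds, then so does the limit.

We use this in three ways. In each case the bounds are locally uniform under real translations of $x$ and $y$, so the limits are continuous in the twists. A real shift or rescaling of the argument of $w$ gives another cutoff, and so does not change the limit.

\paragraph{(a) The Casimir energy.} On an arc of $\Gamma_x$ of an admissible curve, $\sigma(y)$ is constant. Take $z=x$ and $h=\beta$, whose primitives are multiples of the periodic Bernoulli functions. Take $f$ to be $1$, $y$ or $dy/dx$. These are Puiseux series, so they satisfy the bounds with $\delta=1$. This gives the convergence of $V$ and of the integral in \eqref{eq:B2}. By \eqref{eq:EM} it also gives the convergence of $E_\lambda$.

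\paragraph{(b) The integral $\int_{\Gamma_y}L(x)\,dy$.} On an arc of $\Gamma_y$, the sign $\sigma=\sigma(x)$ is constant and $x$ is a Puiseux series in $1/|y|$. Take $z=x$, $f=dy/dx$ and $h=L(x)$, with primitives
\begin{equation}
 h_k=-(2\pi i\sigma)^{-k}\sum_{n\geq1}\frac{\e(n\sigma x)}{n^{k+1}} .
\end{equation}
The weight $w(\eps y)$ is a cutoff, because $y$ is real on the arc and $d^ky/dx^k=O(|y||x|^{-k})$. If $w$ satisfies \eqref{eq:PW}, then $w(\eps x)$ is also a cutoff. The integral therefore converges to the same value with either weight.

\paragraph{(c) The sum $\sum_{y\in\Z}L(x)$ for a convergent curve.} Far out along $\Gamma_x$, the function $\Im y$ is an unbounded Puiseux series. Hence $|\Im y|\geq|y|^{2\delta}$ there, for some $0<\delta<\frac12$. Take a point on an arc of $\Gamma_y$ with $y=y_0$ large. On the disc $|y-y_0|\leq|y_0|^\delta$, the corresponding branch $x(y)$ is holomorphic and $|\Im y|<|y|^{2\delta}$. So the disc does not meet $\Gamma_x$, and $L(x(y))$ is holomorphic on it.

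We always have $|\Im L|<\pi/2$. The Schwarz formula, which recovers a holomorphic function from its imaginary part, then gives
\begin{equation}
 \frac{d^k}{dy^k}L(x)=O(|y|^{-k\delta}),\qquad k\geq1,
\end{equation}
along the arc. Integrating once, $L(x)=O(|y|)$.

Start the arc at a point with $y\in\Z+\frac12$, where $\beta(y)=0$. Summation by parts gives
\begin{equation}
 \sum_{y\in\Z}w(\eps y)L(x)=\int w(\eps y)L(x)\,dy+\int\beta(y)\,d\big(w(\eps y)L(x)\big).
\end{equation}
The first term converges by (b). The second converges by \eqref{eq:parts}, with $z=y$, $h=\beta$, and $f$ equal to $L(x)$ or its derivative. So the sum has a limit, which is independent of $w$ and continuous in the twists.

\end{document}
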